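# Upper semicontinuity of entropy without compactness or Markov structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iommi, Todd and Velozo proved that entropy is upper semicontinuous for countable Markov shifts of finite entropy. We prove it for every entropy-expansive homeomorphism of a complete separable metric space whose orbit segments between compact sets have finite exponential growth rate. The result covers non-ergodic measures, escape of mass and unbounded continuous potentials. For expansive maps with shadowing we obtain the optimal constant at infinity, and entropy is upper semicontinuous if and only if it is bounded. This also removes the side conditions from the best known theorem for countable Markov shifts. We give applications to geodesic flows of CAT(0) spaces and to the Teichmüller flow.

## 1. Introduction

### 1.1 Previous results

On a compact space, entropy is upper semicontinuous for entropy-expansive maps and for asymptotically entropy-expansive maps (Bowen [B], Misiurewicz [Mis]). For countable Markov shifts the following is known.

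- Iommi, Todd and Velozo [ITV1] proved that, if the topological entropy is finite, entropy is upper semicontinuous on the ergodic measures.
- In [ITV2, Theorem 1.1] they removed ergodicity and allowed escape of mass. If the shift is transitive with finite entropy and $\mu_k\to\mu$ on cylinders, then
$$\limsup h_{\mu_k}\le|\mu|\,h_{\mu/|\mu|}+(1-|\mu|)\,\delta_\infty ,$$
where $|\mu|$ is the mass of $\mu$ and $\delta_\infty$ is the entropy at infinity.
- Velozo [V2, Theorem 1.3] extended this inequality to $h_\mu+\int\varphi\,d\mu$, for uniformly continuous $\varphi$ of finite pressure. He assumes that the shift is transitive, that $\operatorname{var}_2\varphi<\infty$, and that either $\liminf\int\varphi\,d\mu_k>-\infty$ or $t\varphi$ has finite pressure for some $t\in[0,1)$. Versions for suspension flows, which we do not treat, are in [V2, IJV].

Similar inequalities are known for certain homogeneous flows [ELMV, EKP] and in pinched negative curvature [RV, V1, GST]. The paper [V1] includes a criterion for Lipschitz homeomorphisms of manifolds, and [S] treats manifolds without focal points and with bounded curvature. The recent papers [CTW, FSV] construct equilibrium states or measures of maximal entropy for flows on locally compact spaces, assuming expansivity and specification or shadowing.

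Our main theorem needs no coding, local compactness, transitivity or orbit-gluing property.

### 1.2 Definitions

Throughout, $(X,d)$ is a complete separable metric space, $T:X\to X$ is a homeomorphism, and $\varphi:X\to\mathbb R$ is continuous. We use the conventions $\log0=\sup\emptyset=-\infty$ and $0\cdot(-\infty)=0$.

**Measures.** Let $\mathcal M_\varphi$ be the set of invariant Borel probabilities $\nu$ with $\varphi\in L^1(\nu)$. For a finite invariant measure $\mu$ put $h(\mu)=|\mu|\,h_{\mu/|\mu|}(T)$, with $h(0)=0$. If $\varphi\in L^1(\mu)$, put
$$F(\mu)=h(\mu)+\int\varphi\,d\mu .$$

We say that $\mu_k\to\mu$ *vaguely* if $\int f\,d\mu_k\to\int f\,d\mu$ for every bounded continuous $f$ with bounded support. Weak\* convergence implies vague convergence. On proper spaces this is the usual vague convergence. On shifts, with the metric of §5.2, it is convergence on cylinders.

**Tail entropy.** Write $d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy)$ and $S_n\varphi=\sum_{0\le i<n}\varphi\circ T^i$. Let $N_n(C,\delta)$ be the least number of sets of $d_n$-diameter at most $\delta$ that cover $C$. Following Bowen, put $h_{\rm B}(\emptyset)=0$ and otherwise
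$$h_{\rm B}(Z)=\sup_{C\subset Z\text{ compact}}\ \sup_{\delta>0}\ \limsup_n\tfrac1n\log N_n(C,\delta).$$
Let
$$h^*(\varepsilon)=\sup_x h_{\rm B}\{y:\ d(T^ix,T^iy)\le\varepsilon\text{ for all }i\in\mathbb Z\}.$$
The map $T$ is *expansive with constant $\varepsilon$* if all these sets are single points. It is *entropy-expansive* if $h^*(\varepsilon)=0$ for some $\varepsilon>0$.

**Return pressure.** Let $\mathcal R$ be the closure of the set of forward recurrent points. It carries every finite invariant measure.

Fix a scale $\varepsilon>0$. For compact $K\subset\mathcal R$, call a Borel set $E\subset K\cap T^{-n}K$ *$(K,n)$-small* if its $d_n$-diameter is at most $\varepsilon$. Define
$$\Lambda_n(K,Z)=\inf\sum_E\exp\big(\sup_E S_n\varphi\big),$$
where the infimum is over finite covers of $Z\cap K\cap T^{-n}K$ by $(K,n)$-small sets. For a bounded Borel set $B$ and $\eta>0$ let
$$Q_n(B,\eta)=\{x:\ S_n1_B(x)\le\eta n\},\qquad P(B,\eta)=\sup_K\limsup_n\tfrac1n\log\Lambda_n\big(K,Q_n(B,\eta)\big).$$
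The *return pressure* and the *pressure at infinity* are
$$P_{\rm ret}=\sup_K\limsup_n\tfrac1n\log\Lambda_n(K,X)=P(\emptyset,\eta),\qquad P_\infty=\inf_{B,\eta}P(B,\eta).\tag{1}$$
We write $P_{\rm ret}(\varepsilon)$ and $P_\infty(\varepsilon)$ to show the scale. The first is a Gurevich–Sarig type pressure, as in [CTW]. The second is modelled on [ITV2, Definition 1.2]. For $\varphi=0$ we have $P_{\rm ret}(\varepsilon)\le h_{\rm B}(X)$.

### 1.3 New results

**Theorem A.** *Suppose $h^*(\varepsilon)<\infty$ and $P_{\rm ret}(\varepsilon)<\infty$. Then $F$ is finite on $\mathcal M_\varphi$. If $\mu_k\in\mathcal M_\varphi$ converge vaguely to $\mu$ and $\varphi\in L^1(\mu)$, then*
$$\limsup_k F(\mu_k)\le F(\mu)+(1-|\mu|)\,P_\infty(\varepsilon)+h^*(\varepsilon).$$
*In particular, $F$ is weak\* upper semicontinuous on $\mathcal M_\varphi$ whenever $\inf\{h^*(\varepsilon):P_{\rm ret}(\varepsilon)<\infty\}=0$.*

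For compact $X$ this is the Bowen–Misiurewicz theorem. In the presence of shadowing, the hypothesis and the constant can be expressed through invariant measures. Put
$$V=\sup_{\mathcal M_\varphi}F,\qquad V(B,\eta)=\sup\{F(\nu):\nu\in\mathcal M_\varphi,\ \nu(B)\le\eta\},\qquad V_\infty=\inf_{B,\eta}V(B,\eta).$$
Equivalently, $V_\infty$ is the supremum of $\limsup F(\nu_k)$ over sequences in $\mathcal M_\varphi$ that tend vaguely to $0$.

Recall that $T$ has *shadowing* if for each $a>0$ there is $\delta>0$ with the following property. Whenever $d(Tx_i,x_{i+1})<\delta$ for all $i\in\mathbb Z$, some $y$ satisfies $d(T^iy,x_i)\le a$ for all $i$.

**Theorem B.** *Let $T$ be expansive with constant $\varepsilon$ and have shadowing. Let $\varphi$ be uniformly continuous.*

1. *If $V<\infty$, then $P_{\rm ret}(\varepsilon)=V$ and $P_\infty(\varepsilon)=V_\infty$. Hence, for $\mu_k$ and $\mu$ as in Theorem A,*
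$$\limsup_kF(\mu_k)\le F(\mu)+(1-|\mu|)\,V_\infty.\tag{2}$$
2. *If moreover $V_\infty>-\infty$, every invariant $\mu$ with $|\mu|\le1$ and $\varphi\in L^1(\mu)$ is the vague limit of a sequence that gives equality in (2).*
3. *Entropy is weak\* upper semicontinuous on the invariant probabilities if and only if it is bounded.*

**Corollary C.**

1. *Inequality (2) holds, under convergence on cylinders, for every one- or two-sided countable Markov shift and every uniformly continuous $\varphi$ with $V<\infty$.*
2. *Let $X\subset\mathbb N^{\mathbb Z}$ be closed and shift-invariant, not necessarily Markov. Let $w_n(a,b)$ be the number of its words $x_0\dots x_n$ with $x_0=a$ and $x_n=b$. If $\sup_{a,b}\limsup_n\frac1n\log w_n(a,b)<\infty$, then entropy is weak\* upper semicontinuous on all invariant probabilities.*

Part 1 is [V2, Theorem 1.3] with its three side conditions removed. For $\varphi=0$ it contains the main theorems of [ITV1] and [ITV2], since $V_\infty=\delta_\infty$ by [ITV2, Theorem 1.4]. The examples in §5.3 show that, without shadowing, $V$ and $V_\infty$ cannot replace $P_{\rm ret}$ and $P_\infty$.

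**Theorem D.** *Entropy is weak\* upper semicontinuous on all invariant probabilities for:*

1. *the geodesic flow of $\Gamma\backslash Y$, where $Y$ is a complete separable CAT(0) space and $\Gamma$ acts freely by isometries with finite critical exponent;*
2. *the Teichmüller flow on the moduli space of unit-area quadratic differentials of a closed surface of genus at least two.*

Part 1 includes all complete nonpositively curved manifolds of finite critical exponent, with no lower curvature bound. A version with escape of mass is Theorem 5.

The idea of the proof is to induce on a compact set. One finite partition resolves all short excursions. The free energy of a long excursion is at most linear in its length, so by Kac's formula the long excursions cost at most a constant times the mass they carry.

## 2. Preliminaries

For a partition $\alpha$ we write $\alpha^n=\bigvee_{0\le i<n}T^{-i}\alpha$, and $h(\nu,\alpha)$ for its entropy rate. We put $H_2(t)=-t\log t-(1-t)\log(1-t)$. We use standard entropy theory [D, W], including the fact that $h(\nu)$ and $h(\nu,\alpha)$ are the integrals of their values on the ergodic components of $\nu$.

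### 2.1 Gauges

The proof uses only two properties of small sets. Isolating them lets us treat geodesic flows, where orbits must be compared in the universal cover. The coherent metrics of [CTW] serve a similar purpose.

**Definition.** A *gauge with loss* $\theta\in[0,\infty)$ specifies, for each compact $K\subset\mathcal R$ and each $n\ge1$, a class of Borel subsets of $K\cap T^{-n}K$, called $(K,n)$-small, such that:

- **(G1)** Borel subsets of small sets are small. There is $r(K,n)>0$ such that every Borel subset of $K\cap T^{-n}K$ of diameter at most $r(K,n)$ is small.
- **(G2)** If $(t_i)_{i\in\mathbb Z}$ is a strictly increasing sequence of integers and $E_i$ is $(K,t_{i+1}-t_i)$-small for each $i$, then $h_{\rm B}\big(\bigcap_iT^{-t_i}E_i\big)\le\theta$.

The small sets of §1.2 form a gauge with loss $h^*(\varepsilon)$. Here (G1) holds because each $T^i$ is uniformly continuous on $K$, and (G2) holds by the definition of $h^*$.

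For any gauge, define $\Lambda_n$, $P(B,\eta)$, $P_{\rm ret}$ and $P_\infty$ as in §1.2. Since the weak\* topology on probabilities is metrizable, Theorem A is a special case of the following.

**Theorem 1.** *Take a gauge with loss $\theta$ and $P_{\rm ret}<\infty$. Then $F$ is finite on $\mathcal M_\varphi$. If $\mu_k\in\mathcal M_\varphi$ converge vaguely to $\mu$ and $\varphi\in L^1(\mu)$, then*
$$\limsup_kF(\mu_k)\le F(\mu)+(1-|\mu|)P_\infty+\theta .$$

### 2.2 Vague limits

Let invariant probabilities $\mu_k$ converge vaguely to $\mu$. If $\chi:X\to[0,1]$ is continuous with bounded support, then $\chi\mu_k\to\chi\mu$ weakly. So $|\mu|\le1$, and the Portmanteau and Prokhorov theorems give:

- **(V1)** $\mu_k(C)\to\mu(C)$ for every bounded Borel set $C$ with $\mu(\partial C)=0$.
- **(V2)** For every bounded closed set $O$ and $\tau>0$, there is a compact $K\subset O\cap\mathcal R$ with $\mu_k(O\setminus K)\le\tau$ for all $k$.

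The limit $\mu$ is invariant. Indeed, for every test function $f\ge0$,
$$\int\chi\cdot(f\circ T)\,d\mu\le\lim_k\int f\,d\mu_k=\int f\,d\mu .$$
Letting $\chi\uparrow1$ gives $T_*\mu\le\mu$, and the two measures have the same mass.

### 2.3 Bowen's inequality on a non-compact space

**Lemma 2.** *Let $\nu$ be an invariant probability and $\xi$ a countable Borel partition with $H_\nu(\xi)<\infty$. Let $\xi^\infty(x)$ be the set of points with the same two-sided $\xi$-itinerary as $x$. If $h_{\rm B}(\xi^\infty(x))\le\theta$ for almost every $x$, then $h(\nu)\le h(\nu,\xi)+\theta$.*

*Proof.* Let $\mathcal F=\bigvee_{i\in\mathbb Z}T^{-i}\xi$, and let $\nu_x$ be the conditional measures of $\nu$ given $\mathcal F$. Almost every $\nu_x$ is carried by $\xi^\infty(x)$. For any finite partition $\alpha$, Pinsker's formula gives
$$h(\nu,\alpha)\le h(\nu,\alpha\vee\xi)=h(\nu,\xi)+\lim_n\frac1n\int H_{\nu_x}(\alpha^n)\,d\nu(x).\tag{3}$$

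Let $\alpha_0=\{A_1,\dots,A_s\}$ be a finite Borel partition. Choose compact sets $C_j\subset A_j$. Put $D=X\setminus\bigcup C_j$, $\alpha=\{C_1,\dots,C_s,D\}$ and $\beta=\{D,X\setminus D\}$. Then
$$h(\nu,\alpha_0)\le h(\nu,\alpha)+\nu(D)\log s .$$
Let $\delta>0$ be smaller than all the distances between distinct $C_j$.

Fix a typical $x$, a number $u>0$, and a compact $C\subset\xi^\infty(x)$ with $\nu_x(C)>1-u$. Let $\zeta$ be a partition consisting of $X\setminus C$ and at most $N_n(C,\delta)$ Borel subsets of $C$, each of $d_n$-diameter at most $\delta$. Inside $C$, the atom of $\zeta\vee\beta^n$ determines the atom of $\alpha^n$. Hence
$$H_{\nu_x}(\alpha^n)\le\log(N_n(C,\delta)+1)+H_{\nu_x}(\beta^n)+un\log(s+1).$$

Since $u$ is arbitrary, the uniformly bounded functions $\frac1n\big(H_{\nu_x}(\alpha^n)-H_{\nu_x}(\beta^n)\big)$ have upper limit at most $\theta$ almost everywhere. Also $\int H_{\nu_x}(\beta^n)\,d\nu\le nH_\nu(\beta)$. By Fatou's lemma and (3),
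$$h(\nu,\alpha_0)\le h(\nu,\xi)+\theta+H_2(\nu(D))+\nu(D)\log s .$$
By inner regularity, $\nu(D)$ can be made arbitrarily small. ∎

## 3. The tower inequality

Fix a gauge with loss $\theta$ and $P_{\rm ret}<\infty$. Fix a bounded Borel set $B$, a number $\eta>0$, and real numbers $q>P(B,\eta)$ and $p>\max(q,P_{\rm ret})$. Write $Q_n=Q_n(B,\eta)$ and
$$\psi=q+\frac{p-q}{\eta}\,1_B .$$
Then
$$S_n\psi\ge qn\ \text{ on }X,\qquad S_n\psi\ge pn\ \text{ on }X\setminus Q_n.\tag{4}$$
For each compact $K\subset\mathcal R$ choose an integer $M_0(K)\ge1$ such that
$$\Lambda_n(K,Q_n)<e^{qn}\quad\text{and}\quad\Lambda_n(K,X)<e^{pn}\qquad\text{for all }n>M_0(K).\tag{5}$$

Let $A\subset K$ be Borel and let $M\ge M_0(K)$ be an integer. Let $A_n$ be the set of points of $A$ whose first return time to $A$ is $n$. The sets $T^iA_n$, for $0\le i<n$, are pairwise disjoint. The short excursions fill the set
$$W=\bigcup_{n\le M}\ \bigcup_{0\le i<n}T^iA_n ,$$
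which has compact closure. Call a finite Borel partition $\alpha$ *adapted* if $A$ is a union of its atoms and $C\cap A_n$ is $(K,n)$-small for all $C\in\alpha$ and $n\le M$.

**Lemma 3.** *Let $\alpha$ be adapted, and let $\nu\in\mathcal M_\varphi$ be ergodic with $\nu(A)>0$. Then*
$$F(\nu)\le h(\nu,\alpha)+\int_W\varphi\,d\nu+\int_{X\setminus W}\psi\,d\nu+\theta+\frac{\log2}{M}.\tag{6}$$

*Proof.* The sets $T^iA_n$ cover almost all of $X$. Hence $\sum_n n\,\nu(A_n)=1$, and
$$\sum_{n>M}\int_{A_n}S_nf\,d\nu=\int_{X\setminus W}f\,d\nu\qquad\text{for }f\in L^1(\nu).\tag{7}$$
We describe the long excursions by three successively finer partitions.

*Length.* Let $\beta_1$ consist of the sets $A_n$ with $n>M$ and the complement of their union. It has finite entropy because $\sum n\,\nu(A_n)<\infty$. It is determined by the $\alpha$-itinerary, so $h(\nu,\alpha\vee\beta_1)=h(\nu,\alpha)$.

*Type.* Obtain $\beta_2$ by splitting each $A_n$ with $n>M$ into $A_n\cap Q_n$ and $A_n\setminus Q_n$. Since $\sum_{n>M}\nu(A_n)\le1/M$, we have $H_\nu(\beta_2\mid\beta_1)\le(\log2)/M$.

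*Path.* Let $D$ be $A_n\cap Q_n$ or $A_n\setminus Q_n$ with $n>M$, and put $c=q$ or $c=p$ respectively. By (5) and (G1), $D$ has a finite partition into $(K,n)$-small sets $E$ with
$$\sum_Ee^{w(E)}\le e^{cn},\qquad\text{where } w(E)=\sup_ES_n\varphi .$$
These partitions define a refinement $\beta_3$ of $\beta_2$. If $\nu(D)>0$, Jensen's inequality and (4) give
$$\sum_E\nu(E)\Big(w(E)-\log\frac{\nu(E)}{\nu(D)}\Big)\le\nu(D)\,cn\le\int_DS_n\psi\,d\nu .$$
Also $\sum_E\nu(E)w(E)\ge\int_DS_n\varphi\,d\nu$. Summing over $D$ and using (7), we get
$$H_\nu(\beta_3\mid\beta_2)\le\int_{X\setminus W}(\psi-\varphi)\,d\nu<\infty .$$

Thus $\xi=\alpha\vee\beta_3$ has finite entropy, and
$$h(\nu,\xi)\le h(\nu,\alpha\vee\beta_1)+H_\nu(\beta_3\mid\beta_1)\le h(\nu,\alpha)+\frac{\log2}M+\int_{X\setminus W}(\psi-\varphi)\,d\nu .$$

Almost every $x$ visits $A$ at a bi-infinite sequence of times $(t_i)$. Every $y\in\xi^\infty(x)$ has the same visit times. Fix $i$ and put $n=t_{i+1}-t_i$. Then $T^{t_i}\xi^\infty(x)$ lies in a $(K,n)$-small set. This set is $C\cap A_n$ for some $C\in\alpha$ if $n\le M$, and it is an atom of $\beta_3$ if $n>M$.

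By (G2) and Lemma 2, $h(\nu)\le h(\nu,\xi)+\theta$. Adding $\int\varphi\,d\nu$ gives (6). ∎

The next step deals with ergodic components that never visit $K$. It is the reason no transitivity is needed.

**Proposition 4.** *For every $\nu\in\mathcal M_\varphi$, ergodic or not:*

1. *$F(\nu)\le\int\psi\,d\nu+\theta$. In particular $F(\nu)$ is finite.*
2. *Inequality (6) holds for $A=K$ and every adapted $\alpha$.*

*Proof.* Every term integrates over the ergodic decomposition, and almost every component lies in $\mathcal M_\varphi$. So we may assume that $\nu$ is ergodic.

(1) Suppose first that $\nu$ is carried by a periodic orbit $L$, so that $F(\nu)=\int\varphi\,d\nu$. For multiples $n$ of the period, $\Lambda_n(L,X)\ge e^{nF(\nu)}$, and hence $F(\nu)<p$. If $\nu(B)>\eta$, then $p\le\int\psi\,d\nu$ and we are done. If $\nu(B)\le\eta$, then $L\subset Q_n$ for these $n$, so $F(\nu)<q\le\int\psi\,d\nu$.

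Otherwise the periodic points form a null set. Choose a compact $L\subset\mathcal R$ with $\nu(L)>0$, and a non-periodic point in the support of $\nu|_L$. For $M\ge\max(2,M_0(L))$, choose an open neighbourhood $U$ of this point with $U\cap T^{-i}U=\emptyset$ for $1\le i\le M$.

Apply Lemma 3 with the compact set $L$ and $A=U\cap L$. Here $0<\nu(A)\le1/M$, the set $W$ is empty, and $\{A,X\setminus A\}$ is adapted. Therefore
$$F(\nu)\le H_2(1/M)+\int\psi\,d\nu+\theta+\frac{\log2}M .$$
Let $M\to\infty$.

(2) If $\nu(K)>0$, this is Lemma 3. If $\nu(K)=0$, then $\nu(W)=0$ and (6) follows from part 1. ∎

## 4. Proof of Theorem 1

Finiteness of $F$ is Proposition 4(1). Pass to a subsequence along which $F(\mu_k)$ tends to its upper limit, and put $m=|\mu|$. Fix a real number $q>P_\infty$, and choose $B,\eta,p,\psi$ as in §3. Let $0<\tau<1/2$.

**Step 1: the partition.** Choose a closed ball $O\supset B$ with $\mu(\partial O)=0$ and $\mu(O)>m-\tau$. Take $K$ from (V2) and an integer $M\ge\max(M_0(K),1/\tau)$.

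Cover $K$ by finitely many balls with $\mu$-null boundaries and diameter at most $\min_{n\le M}r(K,n)$. Let $\zeta$ be the finite partition generated by $O$ and the intersections of these balls with $O$. Its atoms have $\mu$-null boundaries, and each atom is either contained in $O$ or equal to $X\setminus O$.

Let $\alpha$ be the partition generated by $\zeta$ and the set $O\setminus K$. By (G1), it is adapted for $A=K$. Moreover $h(\mu_k,\alpha)\le h(\mu_k,\zeta)+H_2(\tau)$. Proposition 4(2) gives
$$F(\mu_k)\le h(\mu_k,\zeta)+\int_W\varphi\,d\mu_k+\int_{X\setminus W}\psi\,d\mu_k+\theta+H_2(\tau)+\tau\log2.\tag{8}$$

**Step 2: the entropy term.** Fix $n$ and let $C_0=\bigcap_{0\le i<n}T^{-i}(X\setminus O)$. Any other atom $C$ of $\zeta^n$ satisfies $T^iC\subset O$ for some $i$, and $T^iC$ has $\mu$-null boundary. By invariance and (V1), $\mu_k(C)\to\mu(C)$.

So the distribution of $\zeta^n$ under $\mu_k$ converges to a mixture of two distributions: that of $\zeta^n$ under $\mu/m$, with weight $m$, and the point mass at $C_0$, with weight $1-m$. Hence
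$$\limsup_kh(\mu_k,\zeta)\le\lim_k\frac1nH_{\mu_k}(\zeta^n)\le\frac mnH_{\mu/m}(\zeta^n)+\frac{\log2}n ,$$
where the first term on the right is $0$ if $m=0$. Letting $n\to\infty$, we get
$$\limsup_kh(\mu_k,\zeta)\le h(\mu).\tag{9}$$

**Step 3: the integrals.** By Poincaré recurrence and disjointness of the tower, $\mu_k(K\setminus W)=\sum_{n>M}\mu_k(A_n)\le1/M$. Therefore $\mu_k(O\setminus W)\le2\tau$.

Since $\overline W$ is compact, along a further subsequence $\mu_k|_W$ converges weakly to a measure $\mu'$ on $\overline W$. Testing against non-negative functions shows that $\mu'\le\mu$. Since $\mu_k(O)\to\mu(O)>m-\tau$, we have
$$m-3\tau\le|\mu'|\le m .$$

The function $\varphi$ is bounded and continuous on $\overline W$. So, for every $b>0$,
$$\lim_k\int_W\varphi\,d\mu_k=\int\varphi\,d\mu'\le\int\varphi\,d\mu+3b\tau+\int_{\{|\varphi|>b\}}|\varphi|\,d\mu.\tag{10}$$
Finally $\mu_k(B\setminus W)\le2\tau$ and $\mu_k(X\setminus W)\to1-|\mu'|$, so
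$$\limsup_k\int_{X\setminus W}\psi\,d\mu_k\le q(1-m)+3|q|\tau+\frac{2\tau(p-q)}\eta.\tag{11}$$

Insert (9), (10) and (11) into (8). The numbers $p,q,\eta,b$ do not depend on $\tau$. Letting $\tau\to0$ and then $b\to\infty$ gives
$$\lim_kF(\mu_k)\le F(\mu)+(1-m)q+\theta .$$
Now let $q\downarrow P_\infty$. This proves Theorem 1, and with it Theorem A. ∎

## 5. Shadowing and shifts

### 5.1 Proof of Theorem B

We use the gauge of scale $\varepsilon$, which has loss $0$. For a bounded Borel set $B$ let $B^+=\{x:d(x,B)\le1\}$, with $\emptyset^+=\emptyset$. We first prove, by a horseshoe construction, that
$$P(B^+,\eta)\le V(B,2\eta).\tag{12}$$

**Constants.** Fix a compact $K\subset\mathcal R$ and $\tau>0$. Choose $0<a<\min(1,\varepsilon/4)$ such that $d(x,y)\le2a$ implies $|\varphi(x)-\varphi(y)|\le\tau$. Let $\delta$ be given by shadowing for this $a$. Cover $K$ by open sets $U_1,\dots,U_s$ of diameter less than $\delta$.

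For each pair $(i,j)$ for which it is possible, fix $z_{ij}\in U_j$ and $\ell_{ij}\ge1$ with $T^{\ell_{ij}}z_{ij}\in U_i$. Let $C$ bound the finitely many numbers $\ell_{ij}$ and $|S_{\ell_{ij}}\varphi(z_{ij})|$.

**Orbit segments.** Let $n\ge C/\eta$ be such that $K\cap T^{-n}K\cap Q_n(B^+,\eta)$ is non-empty. Choose a maximal subset $G$ of this set whose points have mutual $d_n$-distances greater than $2a$. It is finite because $K$ is compact. The closed $d_n$-balls of radius $2a$ around its points cover the set, so
$$\Lambda_n:=\Lambda_n\big(K,Q_n(B^+,\eta)\big)\le e^{\tau n}\sum_{x\in G}e^{S_n\varphi(x)}.$$
Hence, for some $i$ and $j$, the set $G'=G\cap U_i\cap T^{-n}U_j$ is non-empty and satisfies
$$Z:=\sum_{x\in G'}e^{S_n\varphi(x)}\ge s^{-2}e^{-\tau n}\Lambda_n .$$

The open set $U_i\cap T^{-n}U_j$ meets $\mathcal R$, so it contains a recurrent point. The orbit of that point passes from $U_j$ back to $U_i$. Thus $z=z_{ij}$ and $\ell=\ell_{ij}$ are defined. Put $N=n+\ell$.

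**The measure.** For $\omega\in(G')^{\mathbb Z}$, concatenate the blocks
$$\omega_t,\ T\omega_t,\ \dots,\ T^{n-1}\omega_t,\ z,\ Tz,\ \dots,\ T^{\ell-1}z\qquad(t\in\mathbb Z).$$
The result is a $\delta$-pseudo-orbit. It is $a$-shadowed by a point $\Phi(\omega)$, which is unique by expansivity. The map $\Phi$ has closed graph, so it is Borel. It is injective by the separation of $G'$, and it intertwines the shift with $T^N$.

Let $\mathbf p$ be the Bernoulli measure with weights $p_x=e^{S_n\varphi(x)}/Z$, and let
$$\nu=\frac1N\sum_{0\le u<N}T^u_*\Phi_*\mathbf p .$$
This invariant probability is carried by the closed $a$-neighbourhood of a finite set, so $\varphi\in L^1(\nu)$. Its entropy is $-\frac1N\sum p_x\log p_x$. Therefore
$$NF(\nu)\ge\sum_xp_x\big(S_n\varphi(x)-\log p_x\big)-C-N\tau=\log Z-C-N\tau .$$
Since $a<1$, we also have $\nu(B)\le(\eta n+\ell)/N\le2\eta$. Consequently
$$\log\Lambda_n\le N\big(V(B,2\eta)+\tau\big)+\tau n+C+2\log s .$$
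Here $n<N\le n+C$. Divide by $n$, let $n\to\infty$ and $\tau\to0$, and take the supremum over $K$. This proves (12).

**Part 1.** Taking $B=\emptyset$ in (12) gives $P_{\rm ret}\le V<\infty$. Taking infima gives $P_\infty\le V_\infty$.

For the reverse inequalities we use Proposition 4(1). With $B=\emptyset$ it gives $V\le P_{\rm ret}$. For any $B$, any $\eta$ and any $q>P(B,\eta)$, it gives
$$V(B,\eta')\le q+(p-q)\eta'/\eta .$$
Letting $\eta'\to0$ yields $V_\infty\le q$, and so $V_\infty\le P_\infty$. Inequality (2) is now Theorem A.

**Part 2.** Choose $\nu_k\in\mathcal M_\varphi$ tending vaguely to $0$ with $F(\nu_k)\to V_\infty$. Since entropy is affine, the sequence $\mu_k=\mu+(1-|\mu|)\nu_k$ gives equality in (2).

**Part 3.** If entropy is bounded, apply part 1 with $\varphi=0$.

Otherwise choose invariant probabilities $\nu_k$ with $h(\nu_k)\ge k$. A recurrent point exists, and it gives periodic $\delta$-pseudo-orbits for every $\delta$. For small $\delta$ the shadowing point is unique, hence periodic. Let $\mu$ be the invariant probability on its orbit. Then $(1-\frac1k)\mu+\frac1k\nu_k$ converges weak\* to $\mu$ and has entropy at least $1$, while $h(\mu)=0$. ∎

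### 5.2 Proof of Corollary C

On $\mathbb N^{\mathbb Z}$ use the complete metric
$$d(x,y)=2^{-\min\{|i|\,:\,x_i\ne y_i\}}+|x_0-y_0|\qquad(x\neq y).$$
It has the usual uniformly continuous functions, and the shift $\sigma$ is expansive with constant $1/2$. A set is bounded exactly when $x_0$ takes finitely many values on it.

For invariant measures, vague convergence is the same as convergence on cylinders. In one direction, cylinders that involve the coordinate $0$ are bounded and clopen. In the other, every open set is a countable disjoint union of cylinders. So convergence on cylinders gives, by the Portmanteau theorem, weak convergence on each set $\{x_0=a\}$.

(1) A two-sided Markov shift has shadowing. Indeed, suppose $d(\sigma x^j,x^{j+1})<2^{-r}$ for all $j$, where $r\ge1$ is an integer. Then $y=(x^j_0)_{j\in\mathbb Z}$ is admissible and $d(\sigma^jy,x^j)<2^{-r}$ for all $j$. So Theorem B applies.

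For a one-sided shift, pass to the natural extension. This preserves entropy, the measures of cylinders, and the integrals and uniform continuity of $\varphi$.

(2) On a compact set $K$, the coordinate $x_0$ takes values in a finite set $I$. At scale $1/2$ and with $\varphi=0$, we have $\Lambda_n(K,X)\le\sum_{a,b\in I}w_n(a,b)$. So $P_{\rm ret}(1/2)<\infty$, and Theorem A applies. ∎

### 5.3 Two examples without shadowing

Let $I_2,I_3,\dots$ be disjoint finite subsets of $\mathbb N\setminus\{1\}$. In each example $X_n$ is a compact subshift on the alphabet $\{1\}\cup I_n$, and $X=\{1^\infty\}\cup\bigcup_nX_n$. This set is closed, because a limit point that contains a symbol of $I_n$ lies in $X_n$. Let $\mu_n$ be an ergodic measure of maximal entropy of $X_n$.

*Bounded entropy does not suffice.* Let $|I_n|=2^n$, and let $X_n$ consist of all shifts of concatenations of blocks $1^{n-1}a$ with $a\in I_n$. Every invariant probability on $X$ has entropy at most $\log2$. However, $h(\mu_n)=\log2$ and $\mu_n\to\delta_{1^\infty}$ weak\*. So $V<\infty$ cannot replace $P_{\rm ret}<\infty$ in Theorem A, even for ergodic measures.

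*The constant $P_\infty$ is needed.* Let $|I_n|=2$, and use the blocks $1^nw$ with $w\in(I_n)^n$. Counting words gives $P_{\rm ret}(1/2)\le\log2$ for $\varphi=0$. Every invariant probability gives $\{x_0=1\}$ mass at least $1/2$, so $V_\infty=-\infty$. However, $h(\mu_n)=\frac12\log2$ and $\mu_n\to\frac12\delta_{1^\infty}$ vaguely. So (2) fails, while Theorem A holds with equality.

## 6. Geodesic flows

Let $(Y,d_Y)$ be a complete separable metric space with base point $o$. Let a group $\Gamma$ act freely on $Y$ by isometries, with finite critical exponent
$$\delta_\Gamma=\limsup_{R\to\infty}\tfrac1R\log\#\{\gamma:d_Y(o,\gamma o)\le R\}.$$

Let $GY$ be the space of isometric embeddings $v:\mathbb R\to Y$. It carries the flow $(g_tv)(s)=v(s+t)$ and the complete separable metric
$$\tilde d(v,w)=\tfrac12\int_{\mathbb R} d_Y(v(t),w(t))\,e^{-|t|}\,dt .$$
We have $|\tilde d(v,w)-d_Y(v(0),w(0))|\le2$, and $g_t$ is $e^{|t|}$-Lipschitz. Give $X=\Gamma\backslash GY$ the quotient metric $d$. Let $\pi:GY\to X$ be the projection, and let $T$ be the time-one map of the geodesic flow on $X$.

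Let $\Gamma_n(R,D,\eta)$ be the set of $\gamma\in\Gamma$ for which some $v\in GY$ satisfies both of the following:

- $d_Y(v(0),o)\le R$ and $d_Y(v(n),\gamma o)\le R$;
- $d_Y(v(i),\Gamma o)<D$ for at most $\eta n$ integers $0\le i<n$.

In the spirit of the critical exponent at infinity (see [GST]), put
$$\delta_\Gamma^\infty=\inf_{D,\eta}\ \sup_R\ \limsup_n\tfrac1n\log\#\Gamma_n(R,D,\eta)\le\delta_\Gamma .$$

We need the following property, which plays the role of the flat strip theorem in Knieper's proof of entropy-expansiveness [Kn].

**(P)** Let $v,w\in GY$, and let $t_i\to\pm\infty$ as $i\to\pm\infty$. If $d_Y(v(t_i),w(t_i))$ and $d_Y(v(t_i),\Gamma o)$ are bounded, then $d_Y(v(t),w(t))$ is constant in $t$.

**Theorem 5.** *Assume (P). If $T$-invariant probabilities $\mu_k$ converge vaguely to $\mu$, then*
$$\limsup_kh(\mu_k)\le h(\mu)+(1-|\mu|)\,\delta^\infty_\Gamma .$$

We do not claim that this constant is always optimal.

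*Proof.* The function $v\mapsto\min\{1,\inf_{\gamma\ne1}\tilde d(v,\gamma v)\}$ is continuous and $\Gamma$-invariant. It is positive, because the action is free and orbits meet bounded sets in finite sets. So for each compact $K$ we can fix $\rho>0$ such that distinct lifts of a point of $K$ are more than $2\rho$ apart.

Call a Borel set $E\subset K\cap T^{-n}K$ small if $E\subset\pi\tilde E$ for some $\tilde E\subset GY$ such that $\tilde E$ and $g_n\tilde E$ both have diameter at most $\rho$. Then (G1) holds with $r(K,n)=\rho e^{-n}/3$.

We check (G2) with $\theta=0$. Let $x,y\in Z=\bigcap_iT^{-t_i}E_i$, and let $v$ be a lift of $x$. For each $i$, the point $y$ has a lift $w_i$ with
$$\tilde d(g_tv,g_tw_i)\le\rho\qquad\text{for }t=t_i\text{ and }t=t_{i+1}.$$
The points $g_{t_{i+1}}w_i$ and $g_{t_{i+1}}w_{i+1}$ lift the same point of $K$ and are at most $2\rho$ apart. Hence all the $w_i$ equal a single lift $w$.

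By (P), $\tilde d(g_tv,g_tw)$ is constant in $t$. By the choice of $\rho$, its value at $t_0$ is $d(T^{t_0}x,T^{t_0}y)$. Therefore
$$d(T^jx,T^jy)\le d(T^{t_0}x,T^{t_0}y)\qquad\text{for all }j.$$
For compact $C\subset Z$ this gives $N_n(C,\delta)\le N_1(T^{t_0}C,\delta)$ for all $n$. So $h_{\rm B}(Z)=0$.

It remains to count, with $\varphi=0$. Cover $K$ by the projections of open balls $U_1,\dots,U_s\subset GY$ of radius $\rho/2$. Choose $R$ with $d_Y(v(0),o)\le R$ on all of them. The sets
$$\pi(U_i\cap g_{-n}\gamma U_j)\cap K\cap T^{-n}K$$
are small and cover $K\cap T^{-n}K$. Such a set is empty unless $d_Y(o,\gamma o)\le n+2R$. Thus $P_{\rm ret}\le\delta_\Gamma<\infty$.

The set $B_D=\pi\{v:d_Y(v(0),o)<D\}$ is bounded and open. A member of the cover meets $Q_n(B_D,\eta)$ only if $\gamma\in\Gamma_n(R,D,\eta)$. Thus $P_\infty\le\delta_\Gamma^\infty$. Now apply Theorem 1. ∎

**Proof of Theorem D(1).** In a CAT(0) space, the function $t\mapsto d_Y(v(t),w(t))$ is convex [BH, II.2.2]. A convex function that is bounded along sequences tending to $+\infty$ and to $-\infty$ is constant. So (P) holds, and Theorem 5 applies with $|\mu|=1$. ∎

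**Proof of Theorem D(2).** Let $Y$ be Teichmüller space with the Teichmüller metric. By Teichmüller's theorems, $GY$ is the bundle of unit-area quadratic differentials with its Teichmüller flow. Let $\Gamma$ be a torsion-free normal subgroup of finite index in the mapping class group $\mathrm{Mod}$. It acts freely, and $\delta_\Gamma\le\dim_{\mathbb R}Y$ by [ABEM].

To verify (P) we use three classical facts. Here $i(\cdot,\cdot)$ is intersection number and $\mathrm{Ext}$ is extremal length.

- A geodesic $v$ has vertical and horizontal measured foliations $\lambda^\pm$, with $i(\lambda^+,\lambda^-)=1$ and $\mathrm{Ext}_{v(t)}(\lambda^\pm)=e^{\mp2t}$. This pair determines $v$ [GM]. The pair of $g_sv$ is $(e^s\lambda^+,e^{-s}\lambda^-)$.
- For all $y,y'\in Y$ and measured foliations $\lambda,\kappa$, we have $\mathrm{Ext}_y(\lambda)\le e^{2d_Y(y,y')}\mathrm{Ext}_{y'}(\lambda)$ [Ke] and $i(\lambda,\kappa)^2\le\mathrm{Ext}_y(\lambda)\,\mathrm{Ext}_y(\kappa)$ [Min].
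- If $v(t)$ returns to a compact part of moduli space for arbitrarily large $t$, then $\lambda^+$ is minimal (filling) and uniquely ergodic [Ma]. Such a foliation has zero intersection only with its own multiples [KM, §1]. The same holds for $\lambda^-$ in negative time.

Let $v,w$ be as in (P), with foliations $\lambda^\pm$ and $\kappa^\pm$. The first two facts, applied at $y=v(t_j)$, give
$$i(\lambda^+,\kappa^+)^2\le\mathrm{const}\cdot e^{-4t_j}\to0\qquad\text{as }j\to+\infty .$$
By the third fact, $\kappa^+=a\lambda^+$ for some $a>0$. In the same way $\kappa^-=b\lambda^-$, and the normalization forces $ab=1$. So $w=g_{\log a}v$, which proves (P). Theorem 5 now gives upper semicontinuity on $\Gamma\backslash GY$.

Finally, $\mathrm{Mod}\backslash GY$ is the quotient of $\Gamma\backslash GY$ by the finite group $\mathrm{Mod}/\Gamma$, whose action commutes with the flow. Each invariant probability on the quotient has a unique lift that is invariant under this group, and this lift is flow-invariant. Averaging test functions over the group shows that lifting is weak\* continuous. Lifting preserves entropy, because the factor map is finite-to-one. So upper semicontinuity passes to the quotient. ∎
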